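\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\title{{\bf 3-nets realizing a finite group in a projective plane over a field of arbitrary characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vv}{\mathbf v}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the finite groups realized by dual $3$-nets in $PG(2,\K)$, where $\K$ is an algebraically closed field of any characteristic $p$. They are the finite subgroups of elliptic curves and of $AGL(1,\K)$, the dihedral groups of order $2m$ with $p\nmid m$, and the quaternion group of order $8$. Except for the quaternion group, every such net is algebraic, of tetrahedron type, or comes from a group of dilatations of the affine $3$-space. In particular, $\Alt_4$ can be realized if and only if $p=2$, while $\Sym_4$ and $\Alt_5$ can never be realized. No computer calculation is used.
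\end{abstract}

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic $p\geq 0$. We study $3$-nets of lines in $PG(2,\K)$ in their dual form. A \emph{dual $3$-net} of order $n$ is a triple $\Lambda=(\Lambda_1,\Lambda_2,\Lambda_3)$ of pairwise disjoint sets of $n$ points, the \emph{components}, such that the line joining two points of different components contains exactly one point of each component. These lines are the \emph{net lines}. The net \emph{realizes} a finite group $G$ if its components can be labeled as $\{A_g\}$, $\{B_g\}$, $\{C_g\}$, with $g\in G$, so that
\[ A_a,\ B_b,\ C_c \mbox{ are collinear}\iff abc=1. \]

Three families of nets occur in our classification. In describing them, and later on, we represent points by nonzero vectors of $\K^3$.

A net is \emph{algebraic} if it is contained in a plane cubic, possibly reducible.

A net is of \emph{tetrahedron type} if there are a quadrangle $E_1,E_2,E_3,E_4$ and a finite subgroup $M$ of $\K^*$ such that, with $\Lambda_{ij}=\{E_i-uE_j\mid u\in M\}$, the components are $\Lambda_{12}\cup\Lambda_{34}$, $\Lambda_{23}\cup\Lambda_{14}$ and $\Lambda_{13}\cup\Lambda_{24}$. Such a net realizes the dihedral group $M\rtimes\langle s\rangle$ by the labeling
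\begin{equation}\label{eq:tetra}
\begin{array}{lll}
A_u=E_1-uE_2,& B_u=E_2-uE_3,& C_u=E_3-uE_1,\\
A_{us}=E_4-uE_3,& B_{us}=E_4-uE_1,& C_{us}=E_4-uE_2.
\end{array}
\end{equation}
Since isotopic groups are isomorphic, it realizes no other group.

Finally, a \emph{dilatation} of $\K^3$ is a map $\vv\mapsto\chi\vv+\mathbf f$ with $\chi\in\K^*$ and $\mathbf f\in\K^3$. We say that a net realizing $G$ is of \emph{affine type} if there are a faithful action $\rho$ of $G$ by dilatations and $X,Y,Z\in\K^3$ such that
\begin{equation}\label{eq:affine}
A_g=X-\rho(g)Y,\qquad B_g=Y-\rho(g)Z,\qquad C_g=Z-\rho(g)X.
\end{equation}

Over the complex field, Yuzvinsky \cite{ys} realized the products of two cyclic groups on cubics. He also proved that a net is algebraic when $G$ is cyclic, or abelian with an element of order at least $10$. Dihedral groups were realized by Pereira and Yuzvinsky \cite{py}, and the quaternion group $\Q_8$ by Urz\'ua \cite{ur}. Assume now that $p=0$ or $p>n$. Nagy and Pace \cite{np} showed that the nets realizing $\C_3\times\C_3$ and $\C_2\times\C_4$ are algebraic, and excluded $\Alt_4$ for $p=0$ by a Gr\"obner basis computation. Korchm\'aros, Nagy and Pace \cite{knp} proved that a net realizing a group is algebraic or of tetrahedron type, unless $G$ is $\Q_8$, $\Alt_4$, $\Sym_4$ or $\Alt_5$. The last three groups remained undecided for $p>0$, and it was conjectured that they do not occur, see \cite[Section 2]{bn}. For $0<p\leq n$ there are further nets. Blokhuis, Korchm\'aros and Mazzocca \cite{bkm} obtained non-algebraic ones by projecting three parallel planes of a finite affine space. In our terminology, these are of affine type, with $\rho(G)$ a group of translations.

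Our results put no restriction on $p$ or $n$. The condition $p\nmid m$ is void for $p=0$.

\begin{theorem}\label{main}
Let $\Lambda$ be a dual $3$-net in $PG(2,\K)$ which realizes a finite group $G$. Then one of the following holds.
\begin{itemize}
\item[\rm(I)] $\Lambda$ is algebraic and $G$ is abelian.
\item[\rm(II)] $\Lambda$ is of affine type.
\item[\rm(III)] $\Lambda$ is of tetrahedron type and $G$ is dihedral of order $2m$, with $p\nmid m$.
\item[\rm(IV)] $G\cong\Q_8$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{groups}
A finite group can be realized in $PG(2,\K)$ if and only if it is isomorphic to one of the following.
\begin{itemize}
\item[\rm(I)] $\C_m\times\C_k$ with $m\mid k$ and $p\nmid m$.
\item[\rm(II)] A subgroup of $AGL(1,\K)$.
\item[\rm(III)] A dihedral group of order $2m$ with $p\nmid m$.
\item[\rm(IV)] $\Q_8$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
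\begin{itemize}
\item[\rm(I)] $\Alt_4$ can be realized if and only if $p=2$. The groups $\Sym_4$ and $\Alt_5$ cannot be realized in any characteristic.
\item[\rm(II)] If $p\nmid |G|$ and $G\not\cong\Q_8$, then every dual $3$-net realizing $G$ is algebraic or of tetrahedron type.
\end{itemize}
\end{corollary}

Thus the conjecture holds in the range $p>n$ of \cite{knp}, and indeed for every $p\neq2$, whereas $\Alt_4\cong AGL(1,4)$ does occur for $p=2$.

The proof does not use the classification in \cite{knp}, but we follow \cite{ys,knp} in passing information between the subnets of a subgroup. Section \ref{sec:linear} treats the nets in which all cosets of some cyclic subgroup of order at least $3$ are collinear. Sections \ref{sec:two}--\ref{sec:c3c3} deal with particular groups. The tool for $\Alt_4$ and the dihedral groups is a linear relation between four products of linear forms, Lemma \ref{four}. Section \ref{sec:extend} extends the cubic of a subnet to the whole net, Section \ref{sec:q8} realizes $\Q_8$, and Section \ref{sec:proof} completes the proofs.

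\section{Preliminaries}

In the sequel, $\Lambda$ realizes $G$. We often use that a line through two points of one component contains no point of another component. The labeling stays valid if we permute the components cyclically, apply an automorphism of $G$, or replace $A_a,B_b,C_c$ by $A_{xay^{-1}},B_{ybz^{-1}},C_{zcx^{-1}}$. Hence what we prove for $\Lambda_1$ holds for the other components as well.

For $x,y,z\in G$ put
\[A(x,y)=A_{xy^{-1}},\qquad B(y,z)=B_{yz^{-1}},\qquad C(z,x)=C_{zx^{-1}}.\]
These three points are collinear, and every net line arises in this way, even with $y$ fixed. Let $H\leq G$. The points $A(xh,y)$, $B(yh,z)$, $C(zh,x)$, labeled by $h\in H$, form a net realizing $H$. We call it the \emph{$H$-subnet} $(x,y,z)$. Its components are called \emph{$H$-cosets} and denoted by $A(xH,yH)$, $B(yH,zH)$, $C(zH,xH)$. Two $H$-subnets are \emph{adjacent} if their triples differ in one entry; they then share a labeled coset. Any two $H$-subnets are joined by a chain of adjacent ones. As $z$ varies, the subnets through $A(xH,yH)$ cover $\Lambda_2\cup\Lambda_3$.

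A vector of $\K^3$ is also a linear form on the dual plane. For a finite set $S$ of points, let $\bar S$ be the product of the corresponding linear forms.

\begin{lemma}[{\cite[Lemma 3.1]{ys}}]\label{pencil}
If $(S,T,U)$ is a dual $3$-net, then $\bar S,\bar T,\bar U$ satisfy a linear relation with nonzero coefficients.
\end{lemma}
\begin{proof}
The curves $\bar S=0$ and $\bar T=0$ meet transversally in the $|S|^2$ points dual to the net lines, and $\bar U$ vanishes there. By Noether's theorem, $\bar U$ is a linear combination of $\bar S$ and $\bar T$. No two of the three forms are proportional.
\end{proof}

We use the group law on a reduced plane cubic $F$ in the following standard form. Let $L\in\Pic(F)$ be the class of a line section. Three smooth points $P,Q,R$, not necessarily distinct, are cut out by a line if and only if $[P]+[Q]+[R]=L$. The group $\Pic^0(F)$ of classes of degree zero on each irreducible component is an elliptic curve, $\K^*$ or $(\K,+)$. A \emph{flex} of an irreducible cubic is a smooth point with $3[P]=L$.

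\begin{lemma}\label{cubic}
Let $|G|\geq4$ and let $\Lambda$ lie on a cubic $F$. Then $F$ is reduced, and the points of $\Lambda$ are smooth on $F$. There is an injective homomorphism $\theta:G\to\Pic^0(F)$ with
\[[A_g]-[A_1]=[B_g]-[B_1]=[C_g]-[C_1]=\theta(g).\]
In particular, each $\Lambda_i$ lies on one irreducible component of $F$.
\end{lemma}
\begin{proof}
Suppose that $F$ contains a net line. A net line having no point of $\Lambda$ in common with it has three points on the residual conic, so it also lies in $F$. The remaining points of $\Lambda$, at least two from each component, are then collinear, which is impossible. Hence each net line meets $F$ in exactly three points. This gives the first assertion, and $[A_a]+[B_b]+[C_c]=L$ for $abc=1$. Therefore $[A_{ab}]-[A_a]=[B_b]-[B_1]$, and similarly for the other pairs of components, so $\theta$ is a homomorphism. Its values are torsion, hence in $\Pic^0(F)$. If $\theta(g)=0$, then $A_g,B_1,C_1$ are collinear and $g=1$.
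\end{proof}

Let $G$ be abelian, written additively. Take distinct $g_1,g_2,g_3\in G$, and $a,b,c\in G$ with $a+b+c+g_1+g_2+g_3=0$. The nine points
\begin{equation}\label{eq:lame}
A_{a+g_i},\quad B_{b+g_i},\quad C_{c+g_i}\qquad(i=1,2,3)
\end{equation}
form a \emph{Lam\'e configuration}. Indeed, they are the intersection of two triples of net lines, given by the even and by the odd permutations of $g_1,g_2,g_3$. By Lam\'e's theorem, every cubic through eight of them contains the ninth.

\section{Linear elements}\label{sec:linear}

We call $g\in G$ \emph{linear} if it has order at least $3$ and every $\langle g\rangle$-coset, in each of the three components, lies on a line. We begin with two criteria for the affine type.

\begin{lemma}\label{crit}
Suppose that $A(x,y)$, $B(y,z)$, $C(z,x)$ are represented by vectors $\va(x,y)$, $\vb(y,z)$, $\vc(z,x)$ whose sum is zero for all $x,y,z\in G$. Then $\Lambda$ is of affine type.
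\end{lemma}
\begin{proof}
Put $X(x)=\va(x,1)$ and $Z(z)=-\vb(1,z)$. Then $\vc(z,x)=Z(z)-X(x)$, and the vector $Y(y)=X(x)-\va(x,y)=Z(z)+\vb(y,z)$ depends on $y$ only.

Fix $s\in G$. The vectors $\va(xs,ys)$, $\vb(ys,zs)$, $\vc(zs,xs)$ represent the same three points as $\va(x,y)$, $\vb(y,z)$, $\vc(z,x)$, and also have sum zero. So the two triples differ by a common factor $\chi$. This factor does not change when one of $x,y,z$ changes, so it is constant. Hence
\[X(xs)-\chi X(x)=Y(ys)-\chi Y(y)=Z(zs)-\chi Z(z)\]
is constant. In other words, there is a dilatation $\delta_s$ with $X(xs)=\delta_sX(x)$, $Y(ys)=\delta_sY(y)$ and $Z(zs)=\delta_sZ(z)$. It is unique since $X(1)\neq Y(1)$. Therefore $\rho(s)=\delta_s^{-1}$ is a homomorphism. Now $A_g=A(1,g^{-1})$ is represented by $X(1)-\rho(g)Y(1)$, and similarly for $B_g$ and $C_g$. As the $A_g$ are distinct, $\rho$ is faithful.
\end{proof}

\begin{lemma}\label{point}
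Let $g\neq1$ and $\vv\in\K^3$. Suppose that, for all $x,y,z$, the points $A(x,y)$, $B(y,z)$, $C(z,x)$ have representatives $\va,\vb,\vc$ of sum zero such that $\va+\vv$, $\vb+\vv$, $\vc+\vv$ represent $A(xg,y)$, $B(yg,z)$, $C(zg,x)$. Then $\Lambda$ is of affine type.
\end{lemma}
\begin{proof}
The vector $\va$ is determined by $\vv$ and the two distinct points $A(x,y)$, $A(xg,y)$. The same holds for $\vb$ and $\vc$, so Lemma \ref{crit} applies.
\end{proof}

The next lemma is well known, cf.\ \cite[Section 4.2]{knp}.

\begin{lemma}\label{regular}
Let a net realize $\Z_m$, $m\geq3$, and let each component be collinear. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] $m=p$ and $A_i=\va+i\vv$, $B_i=\vb+i\vv$, $C_i=\vc+i\vv$, where $\va+\vb+\vc=0$.
\item[\rm(ii)] $p\nmid m$ and $A_i=\zeta^iX-Y$, $B_i=\zeta^iY-Z$, $C_i=\zeta^iZ-X$, where $X,Y,Z$ is a basis and $\zeta$ is a primitive $m$-th root of unity.
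\end{itemize}
\end{lemma}
\begin{proof}
No point of the net lies on two of the three lines. Suppose that the lines meet in $\vv$, and let $\va,\vb,\vc$ represent $A_0,B_0,C_0$ with sum zero. Then $\va+\lambda\vv$, $\vb+\mu\vv$, $\vc+\nu\vv$ are collinear if and only if $\lambda+\mu+\nu=0$. If the lines form a triangle $XYZ$, then $\lambda X-Y$, $\mu Y-Z$, $\nu Z-X$ are collinear if and only if $\lambda\mu\nu=1$. So, after scaling, the labeling is an embedding of $\Z_m$ in $(\K,+)$ or in $\K^*$.
\end{proof}

\begin{proposition}\label{linear}
If $G$ has a linear element, then $\Lambda$ is of affine type or of tetrahedron type.
\end{proposition}
\begin{proof}
Let $g$ be linear of order $m$, and $H=\langle g\rangle$. We apply Lemma \ref{regular} to the $H$-subnets. As $m\geq3$, a labeled coset $(A_i)$ determines the projectivity $A_i\mapsto A_{i+1}$ of its line. If $m=p$, then $\vv$ is the only fixed point of this projectivity. So all subnets have the same point $\vv$, and Lemma \ref{point} applies.

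Let $p\nmid m$. The projectivity has the fixed points $X,Y$ and the multipliers $\zeta^{\pm1}$. Hence there is one $\zeta$ such that every subnet has the root $\zeta$ or $\zeta^{-1}$; we call the subnet \emph{positive} or \emph{negative} accordingly. To a labeled coset of the form $(\zeta^iP-Q)_i$ we attach the \emph{arrow} $P\to Q$. It is well defined since $\zeta\neq\zeta^{-1}$. The three arrows of a subnet form an oriented triangle. They are $X\to Y$, $Y\to Z$, $Z\to X$ in the positive case, and the reversed ones in the negative case.

Suppose first that all subnets have the same sign, say positive. The vertex $Y$ of the subnet $(x,y,z)$ is the head of the arrow of $A(xH,yH)$ and the tail of the arrow of $B(yH,zH)$. So it depends on $y$ only. We obtain points $X(x),Y(y),Z(z)$. Fix a vector $X(1)$ and scale $Y(y)$ and $Z(z)$ so that $A(1,y)=X(1)-Y(y)$ and $C(z,1)=Z(z)-X(1)$. Collinearity gives $B(y,z)=Y(y)-Z(z)$. Scale $X(x)$ so that $A(x,1)=X(x)-Y(1)$. Collinearity gives first $C(z,x)=Z(z)-X(x)$ and then $A(x,y)=X(x)-Y(y)$. Now Lemma \ref{crit} applies.

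Otherwise, we may assume that $(x_0,y_0,z_0)$ is positive and $(x_0,y_0,z_1)$ is negative. In the order of the components, their arrows are
\[E_1\to E_2,\ E_2\to E_3,\ E_3\to E_1\qquad\mbox{and}\qquad E_1\to E_2,\ E_4\to E_1,\ E_2\to E_4.\]
Here $E_3\neq E_4$, as the line $E_2E_3$ contains no point of $\Lambda_3$. For every $x$, the arrow of $A(xH,y_0H)$ lies in an oriented triangle with $E_2\to E_3$, and in one with $E_4\to E_1$. So it is $E_1\to E_2$ or $E_3\to E_4$. The second possibility occurs, for otherwise the subnets $(x,y_0,z_0)$ would put all of $\Lambda_3$ on $E_1E_3$. In the same way, the arrow of every $B(y_0H,zH)$ is $E_2\to E_3$ or $E_4\to E_1$. Thus $E_1,\ldots,E_4$ is a quadrangle, and the subnets $(x,y_0,z)$ lie on its four triangles.

Attach $A(x,y_0)$, $B(y_0,z)$ and $C(z,x)$ to the sides carrying the arrows of their cosets. We must check that this is well defined on $\Lambda_3$. For fixed $z$, the cosets $C(zH,xH)$ partition $\Lambda_3$ into orbits of the maps $E_i-uE_j\mapsto E_i-\zeta uE_j$ of the sides $E_1E_3$ and $E_2E_4$. Each orbit contains a point lying on only one of these sides, so the partition does not depend on $z$.

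Let $M_{ij}$ be the set of those $u$ for which $E_i-uE_j$ is a point of $\Lambda$ attached to $E_iE_j$. The three points of a net line are attached to the sides of one triangle. Hence $M_{ij}M_{jk}\subseteq M_{ik}$ for distinct $i,j,k$, and clearly $M_{ji}=M_{ij}^{-1}$. Scale the $E_j$ so that $1\in M_{1j}$ for $j=2,3,4$. Then all $M_{ij}$ contain $1$, so they coincide and form a subgroup of $\K^*$. Thus $\Lambda$ is of tetrahedron type.
\end{proof}

\section{Elementary abelian $2$-groups}\label{sec:two}

For any $G$, fix vectors for the points of $\Lambda$. If $\lambda_1A+\lambda_2B+\lambda_3C=0$ is the relation on a net line, put $r(A,B)=\lambda_1/\lambda_2$, $r(B,C)=\lambda_2/\lambda_3$ and $r(C,A)=\lambda_3/\lambda_1$. The function
\begin{equation}\label{eq:h}
h(a,b,c)=r(A_a,B_b)\,r(B_b,C_c)\,r(C_c,A_a)
\end{equation}
does not depend on the choice of the vectors, and equals $1$ when $abc=1$. If $abc\neq1$, then by Menelaus' theorem $h(a,b,c)=-1$ if and only if the third points of the net on the sides of the triangle $A_aB_bC_c$ are collinear.

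The first assertion below is due to Yuzvinsky \cite[Theorem 4.2]{ys}.

\begin{proposition}\label{exp2}
Let $G$ be an elementary abelian $2$-group. If $|G|\geq8$, then $p=2$. If $p=2$, then $A_g=\va+\theta(g)$, $B_g=\vb+\theta(g)$, $C_g=\vc+\theta(g)$, where $\va+\vb+\vc=0$ and $\theta:G\to\K^3$ is an injective homomorphism. In particular, $\Lambda$ is then of affine type.
\end{proposition}
\begin{proof}
If $g=abc\neq1$, the third points are $A_{ag},B_{bg},C_{cg}$, and they are collinear. So $h(a,b,c)=-1$. Let $s_1,s_2,s_3$ be independent. By \eqref{eq:h}, the alternating product of $h$ over $\{1,s_1\}\times\{1,s_2\}\times\{1,s_3\}$ is $1$. It also equals $(-1)^7$, whence $p=2$.

If $p=2$, then $h=1$ everywhere. Scale the vectors so that $r(C_1,A_a)=r(B_b,C_1)=r(B_1,C_c)=1$ for all $a,b,c$. Then \eqref{eq:h} shows that all values of $r$ are $1$. So $A_a+B_b+C_c=0$ whenever $abc=1$, and the rest follows as in Lemmas \ref{cubic} and \ref{crit}.
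\end{proof}

\begin{lemma}\label{klein}
Let $p=2$ and let $G$ contain a subgroup $V\cong\C_2\times\C_2$. If no component of $\Lambda$ is collinear, then $\Lambda$ is of affine type.
\end{lemma}
\begin{proof}
Write $V=\{1,t,s,st\}$ and apply Proposition \ref{exp2} to each $V$-subnet. Let $P$ be the point $\theta(t)$, and let $\ell$ be the point or line spanned by $\theta(V)$. By Lemma \ref{point}, it suffices to show that $P$ is the same for all subnets.

If $\ell$ is always a point, then every coset $(A_u)$ is collinear, and $P$ is the only fixed point of the projectivity $A_u\mapsto A_{ut}$ of its line. So adjacent subnets have the same $P$.

Assume that $\ell$ is a line for some subnet, and call a subnet \emph{good} if it has this same pair $(P,\ell)$. A coset of a good subnet either lies on $\ell$, or is a quadrangle whose diagonal points lie on $\ell$ and satisfy $P=A_1A_t\cap A_sA_{st}$. In the second case, all subnets through the coset are good. At most one component has a coset on $\ell$, so assume that $\Lambda_2$ and $\Lambda_3$ have none. Then a good subnet $(x,y,z)$ stays good when $x$ or $y$ is changed. Some $A(xV,yV)$ does not lie on $\ell$, and for this pair $x,y$ we may change $z$ as well. Hence all subnets are good.
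\end{proof}

\section{$G$ dihedral or $G\cong\Alt_4$}\label{sec:alt4}

\begin{lemma}\label{four}
Let $H\leq G$ and $S_{ij}=A(x_iH,y_jH)$ for $i,j\in\{1,2\}$. Suppose that there are distinct points $P\in S_{11}\cap S_{22}$ and $Q\in S_{12}\cap S_{21}$. Then $\sum c_{ij}\bar S_{ij}=0$ for some $c_{ij}$, all of them nonzero.
\end{lemma}
\begin{proof}
Put $T_j=B(y_jH,H)$ and $U_i=C(H,x_iH)$. By Lemma \ref{pencil},
\[\bar S_{ij}=\lambda_{ij}\bar T_j+\mu_{ij}\bar U_i,\qquad \lambda_{ij}\mu_{ij}\neq0.\]
Suppose that the $4\times4$ matrix of this system is invertible. Then $\bar T_1$ is a linear combination of the $\bar S_{ij}$. Each $\bar S_{ij}$ vanishes at the line $PQ$, viewed as a point of the dual plane. So $PQ$ contains a point of $T_1$, which is impossible as $P,Q\in\Lambda_1$. Hence there are $c_{ij}$, not all zero, with $c_{1j}\lambda_{1j}+c_{2j}\lambda_{2j}=0$ and $c_{i1}\mu_{i1}+c_{i2}\mu_{i2}=0$ for all $i,j$. By these equations, if one $c_{ij}$ vanishes then all do.
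\end{proof}

\begin{proposition}\label{dihedral}
Let $G=\langle r,t\mid r^m=t^2=(rt)^2=1\rangle$ with $m\geq3$. Then $r$ is linear.
\end{proposition}
\begin{proof}
Take $H=\langle t\rangle$, $x_1=y_1=1$ and $x_2=y_2=r$. Then
\[\bar S_{11}=A_1A_t,\quad \bar S_{22}=A_1A_{r^2t},\quad \bar S_{21}=A_rA_{rt},\quad \bar S_{12}=A_{r^{-1}}A_{rt}.\]
By Lemma \ref{four}, the linear form $A_1$ divides $c_{21}A_r+c_{12}A_{r^{-1}}$. So $A_{r^{-1}},A_1,A_r$ are collinear. By relabeling, any three consecutive points of any $\langle r\rangle$-coset are collinear.
\end{proof}

\begin{proposition}\label{alt4}
If $G\cong\Alt_4$, then the elements of order $3$ are linear.
\end{proposition}
\begin{proof}
Let $e$ be the identity and $V$ the Klein subgroup. The sets $S_{ij}=\{A_g\mid g(j)=i\}$, for $i,j\in\{1,2\}$, are cosets of a point stabilizer as in Lemma \ref{four}, with $P=A_e$ and $Q=A_{(12)(34)}$. Reducing the relation modulo the linear form $A_e$ and cancelling $Q$, we obtain
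\[c_{21}A_{(123)}A_{(124)}+c_{12}A_{(132)}A_{(142)}\equiv0\pmod{A_e}.\]
Put $r=(123)$. By unique factorization, the line $A_eA_r$ contains $A_{r^{-1}}$ or $A_{(142)}$.

Suppose that $A_e,A_r,A_{r^{-1}}$ are not collinear. Then $A_{(142)}$ lies on $A_eA_r$. Conjugating the labels by $r$, so do $A_{(243)}$ and $A_{(134)}$. Thus the four points $A_g$, $g\in rV$, lie on $A_eA_r$. Now apply this conclusion to the labeling $A'_g=A_{r^{-1}g}$, with $r^{-1}$ in the place of $r$. It shows that the same four points lie on $A_{r^{-1}}A_r$, a contradiction. By relabeling, every coset of a subgroup of order $3$ is collinear.
\end{proof}

Both propositions extend to any group containing the given one: we apply them to each subnet.

\section{$G$ cyclic or $G\cong\C_2\times\C_{2k}$}\label{sec:cyclic}

The first result is \cite[Theorem 5.3]{ys}. We recall the argument, which is valid in any characteristic.

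\begin{proposition}\label{cyclic}
If $G$ is cyclic, then $\Lambda$ is algebraic.
\end{proposition}
\begin{proof}
We may assume that $G=\Z_m$ with $m\geq4$. For integers $a,b,c$ of sum zero, let $\mathcal L(a,b,c)$ be the configuration \eqref{eq:lame} with $\{g_1,g_2,g_3\}=\{-1,0,1\}$. Take a cubic through $B_2$ and eight points of $\mathcal L(0,0,0)$. It contains $\mathcal L(0,0,0)$, and then also $\mathcal L(0,1,-1)$. The triples $(a,b,c)$ form a triangular lattice. For the three vertices of a unit triangle, each configuration has at most one point outside the other two. So the cubic contains all the configurations.
\end{proof}

\begin{proposition}\label{c2c4}
If $G\cong\C_2\times\C_{2k}$, then $\Lambda$ is algebraic.
\end{proposition}
\begin{proof}
Let $H$ be a subgroup of order $2$ with cyclic quotient. Index the $H$-cosets $S_i,T_j,U_l$ by this quotient, so that they form a subnet when $i+j+l=0$. Let $W$ be a $3$-dimensional space of quadratic forms containing $\bar S_0,\bar T_0,\bar T_1$. By Lemma \ref{pencil}, $\bar S_i\in W$ implies $\bar U_{-i-1}\in W$, and this implies $\bar S_{i+1}\in W$. Hence $W$ contains all $\bar S_i,\bar T_j,\bar U_l$.

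For $P\in\K^3$, let $F(P)$ be the determinant of the linear map
\[\K^3\to\mathrm S^2(\K^3)/W,\qquad P'\mapsto PP'.\]
It is a cubic form, which vanishes exactly when $P$ divides a nonzero member of $W$. In particular, it vanishes on $\Lambda$. If $F$ were identically zero, the reducible conics in $W$ would form a two-dimensional family, so all conics in $W$ would be reducible. But the pencil $\langle\bar S_0,\bar T_0\rangle$ has four base points in general position, and so contains an irreducible conic.
\end{proof}

\section{$G\cong\C_3\times\C_3$}\label{sec:c3c3}

As in \cite{np}, we compare the collineations of order $3$ belonging to two subnets of order $3$. The final factorization in that paper corresponds to \eqref{eq:detM} below. Indices are taken modulo $3$, and $G$ is written additively.

Let $(S,T,U)$ realize $\Z_3$, with $S=\{A_0,A_1,A_2\}$ not collinear. Take $S$ as the fundamental triangle. For a point $P=(x_0,x_1,x_2)$ off its sides, put $\xi_i(P)=x_{i+1}/x_{i-1}$. This number determines the line $A_iP$, and $\xi_0\xi_1\xi_2=1$.

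\begin{lemma}\label{pappus}
There are triples $d=(d_i)$ and $u=(u_i)$, each of product $1$, with the $u_i$ distinct and
\[\xi_i(B_j)=d_iu_{i-j},\qquad \xi_i(C_k)=d_iu_{k-i}.\]
There is a unique collineation $\sigma$ which increases all labels of $S,T,U$ by $1$. It satisfies $\xi_{i+1}(\sigma P)=\xi_i(P)\,d_{i+1}/d_i$.
\end{lemma}
\begin{proof}
We have $\xi_i(B_j)=\xi_i(C_{-i-j})$. So the product of the $\xi_i(B_j)$ is $1$ both for constant $j$ and for constant $i+j$. This gives
\[\xi_i(B_j)\,\xi_{i+1}(B_{j+2})=\xi_{i+2}(B_{j+1})^{-1}=\xi_i(B_{j+1})\,\xi_{i+1}(B_{j+1}).\]
Hence $\xi_i(B_j)/\xi_{i+1}(B_{j+1})$ does not depend on $j$, and the factorization follows. The $u_i$ are distinct because the lines $A_0B_j$ are. The stated formula defines a monomial collineation with the required action. It is unique as the net contains a quadrangle.
\end{proof}

Fix $t\neq0$ in $G$ and a non-collinear $\langle t\rangle$-coset $S$, say in $\Lambda_1$. Let $(S,T,U)$ and $(S,T',U')$ be two of the three subnets through $S$, with collineations $\sigma$ and $\sigma'$. Scaling the coordinates, we may assume that their data in Lemma \ref{pappus} are $((1,1,1),u)$ and $(d,u')$. Then $\sigma'\sigma^{-1}$ is diagonal and multiplies $\xi_i$ by $d_i/d_{i-1}$.

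\begin{lemma}\label{same}
If $\sigma=\sigma'$, then $\Lambda$ is algebraic.
\end{lemma}
\begin{proof}
Now $d$ is constant. So the functions $\sum\xi_i$ and $\sum\xi_i^{-1}$ are constant on $T\cup U$ and on $T'\cup U'$. Therefore some cubic
\[x_0x_1x_2\Bigl(\lambda\sum\xi_i+\mu\sum\xi_i^{-1}+\nu\Bigr)=0\]
contains $S,T,U,T',U'$. Write $G=\langle t\rangle\oplus\langle s\rangle$, and let $S_i,T_i,U_i$ be the cosets with labels in $is+\langle t\rangle$. We may assume that the five cosets on the cubic are $S_0,T_0,U_0,T_1,U_{-1}$.

Let $i+j+k=-\epsilon$ with $\epsilon=\pm1$, and use \eqref{eq:lame} with $\{g_1,g_2,g_3\}=\{0,t,\epsilon s\}$. It shows that if the cubic contains $S_i,T_j,U_k$ and two of $S_{i+\epsilon},T_{j+\epsilon},U_{k+\epsilon}$, then it contains the third. The triples $(0,0,-1)$, $(1,1,-1)$, $(0,1,0)$, $(1,0,0)$ yield $S_1$, $U_1$, $S_{-1}$, $T_{-1}$ in turn.
\end{proof}

\begin{lemma}\label{char3}
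If $p=3$, then $\sigma=\sigma'$.
\end{lemma}
\begin{proof}
Every subnet of order $3$ has a collineation increasing its labels by $1$. This follows from Lemma \ref{pappus} or, if all its components are collinear, from Lemma \ref{regular}(i). So the function \eqref{eq:h} has these properties:
\begin{itemize}
\item[(a)] it is a product of three functions, each of two variables;
\item[(b)] it is trivial when $a+b+c=0$;
\item[(c)] $h(a+g,b+g,c+g)=h(a,b,c)$ when $g=a+b+c$.
\end{itemize}
We claim that the equation in (c) holds for all $g\in G$.

As $p=3$, the group $\K^*$ is uniquely $3$-divisible. Write it additively and tensor it with $\Z[\varepsilon]$, where $\varepsilon$ is a complex primitive cube root of unity. Then $3$ and $1-\varepsilon$ act invertibly, and $h$ has a Fourier expansion on $G^3$. Conditions (a)--(c) are linear, and invariant under translation by the triples of sum zero. So we may assume that $h$ is an eigenfunction of these translations, that is,
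\[h(a,b,c)=\psi_1(a)\psi_2(b)\psi_3(c)\,\phi(a+b+c),\qquad \phi=\sum_\psi\psi\,k_\psi,\]
where $\psi_1,\psi_2,\psi_3$ and $\psi$ are characters of $G$. By (a), $k_\psi=0$ unless $\psi$ is one of the $\psi_i^{-1}$. If $\chi=\psi_1\psi_2\psi_3$ is trivial, the claim is clear. Otherwise, (c) shows that $\phi$ vanishes outside $\ker\chi$, whence $k_{\chi\psi}=k_\psi$. As at most three coefficients are nonzero, $\phi=(1+\chi+\chi^2)\psi\,k$ for some $\psi$ and $k$. Then (b) gives $3k=0$, and $h=0$. This proves the claim.

For a point $P$ with label $g$, let $P^+$ be the point of the same component with label $g+t$. Lift $\sigma$ and $\sigma'$ to linear maps, and write $\sigma P=\kappa(P)P^+$ and $\sigma'P=\kappa'(P)P^+$ on the respective subnets. For $A\in S$, $B\in T$, $C\in U'$ we have
\[\frac{r(A^+,B^+)}{r(A,B)}=\frac{\kappa(A)}{\kappa(B)},\qquad \frac{r(C^+,A^+)}{r(C,A)}=\frac{\kappa'(C)}{\kappa'(A)}.\]
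Fix $B$ and $C$. The claim shows that $\kappa(A)/\kappa'(A)$ does not depend on $A\in S$. Since $S$ is a basis, $\sigma=\sigma'$.
\end{proof}

\begin{lemma}\label{homology}
Let $p\neq3$ and let $\Lambda$ be non-algebraic. Then $\sigma'\sigma^{-1}$ is a homology whose center is a point of $S$ and whose axis joins the other two points of $S$.
\end{lemma}
\begin{proof}
By Lemma \ref{same}, $d$ is not constant. We have to show that two of its entries are equal. Choose triples $b,c,\delta$ of product $1$ with
\[u_i=b_{i+1}/b_{i-1},\qquad u'_i=c_{i-1}/c_{i+1},\qquad d_i=\delta_{i+1}/\delta_{i-1}.\]
The points $B_j\in T$ and $C'_k\in U'$ have $i$-th coordinates $b_{i-j}$ and $\delta_ic_{k-i}$. So the $i$-th coordinate of the line $B_jC'_{s-j}$ is
\[b_{i-j-1}\,\delta_{i-1}\,c_{s-j-i+1}\,(u_{i-j}-d_iu'_{s-j-i}).\]
For fixed $s\in\Z_3$, these three lines meet in a point of $\Lambda_1$. We expand their determinant, with $x=i-j$ constant on the even permutations and $z=s-i-j$ constant on the odd ones. Since $b_{x-1}^3=u_{x+1}/u_x$ and $c_{z+1}^3=u'_{z-1}/u'_z$, we get
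\[0=\sum_x\frac{u_{x+1}}{u_x}\prod_i(u_x-d_iu'_{s+x+i})+\sum_z\frac{u'_{z-1}}{u'_z}\prod_i\Bigl(u'_z-\frac{u_{z-s-i}}{d_i}\Bigr).\]
Each product has the form $\prod_i(w-m_i)=w^3-w^2\sum m_i+w\sum m_i^{-1}-1$, as $m_0m_1m_2=1$. The terms coming from $w^3$ and $-1$ cancel in each sum. What remains is $f(1-s)-f(-1-s)$, where
\[f(l)=\sum_{x+y-z=l}\Bigl(\frac{d_yu'_z}{u_x}+\frac{u_x}{d_yu'_z}\Bigr).\]
Hence $f$ is constant.

Let $\omega\in\K$ be a primitive cube root of unity and $\bar\omega=\omega^2$. For a triple $v$ of product $1$, put $\hat v(\omega)=\sum v_i\omega^i$, $\check v(\omega)=\sum v_i^{-1}\omega^i$ and
\[M(v)=\begin{pmatrix}\hat v(\omega)&\check v(\omega)\\ \hat v(\bar\omega)&\check v(\bar\omega)\end{pmatrix}.\]
Expanding, we find
\begin{equation}\label{eq:detM}
\det M(v)=(\bar\omega-\omega)(v_0-v_1)(v_1-v_2)(v_2-v_0).
\end{equation}
In particular, $M(u)$ and $M(u')$ are invertible. Put $\Phi=\check u(\omega)\hat u'(\bar\omega)$ and $\Psi=\hat u(\omega)\check u'(\bar\omega)$. The equation $\sum f(l)\omega^l=0$ reads
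\[\hat d(\omega)\Phi+\check d(\omega)\Psi=0.\]
The same argument applies to $U$ and $T'$, with the indices of $u$ and $u'$ negated. Used with $\bar\omega$, it gives
\[\hat d(\bar\omega)\Phi+\check d(\bar\omega)\Psi=0.\]
If the $d_i$ are distinct, then $\Phi=\Psi=0$ by \eqref{eq:detM}. If exactly two are equal, then all entries of $M(d)$ are nonzero. In both cases, $\Phi=0$ if and only if $\Psi=0$. As $M(u)$ has no zero row,
\[\hat u(\omega)=0\ \Rightarrow\ \hat u'(\bar\omega)=0,\qquad \check u(\omega)=0\ \Rightarrow\ \check u'(\bar\omega)=0.\]
These implications hold for either choice of $\omega$, and for any two of the three subnets through $S$. Let $u''$ belong to the third subnet. If $\hat u(\omega)=0$, then $\hat u'(\bar\omega)=\hat u''(\bar\omega)=0$, and hence also $\hat u''(\omega)=0$. This is impossible, since $M(u'')$ is invertible. In the same way, no entry of $M(u)$ or $M(u')$ vanishes. So $\Phi\neq0$, and the $d_i$ are not distinct.
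\end{proof}

\begin{proposition}\label{c3c3}
If $G\cong\C_3\times\C_3$ and some coset of a subgroup of order $3$ is not collinear, then $\Lambda$ is algebraic.
\end{proposition}
\begin{proof}
Assume the contrary. By Lemmas \ref{same} and \ref{char3}, $p\neq3$. By Pappus' theorem, $T$ and $U$ are not both collinear; say $T$ is not. Let $\tau$ be the collineation of the subnet containing $T$ and $U'$. By Lemma \ref{homology}, $\eta=\sigma'\sigma^{-1}$ and $\eta'=\sigma\tau^{-1}$ are homologies with centers $A\in S$ and $B\in T$, respectively. Their product $\sigma'\tau^{-1}$ fixes pointwise a line $\ell$ through two points of $U'$. This follows from Lemma \ref{homology} if $U'$ is not collinear, and is clear otherwise.

We have $\ell\neq AB$. For $P\in\ell\setminus AB$, the point $\eta'(P)=\eta^{-1}(P)$ lies on both $BP$ and $AP$, so it is $P$. Thus $\ell$ is the axis of $\eta'$. But this axis contains two points of $T$, a contradiction.
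\end{proof}

\section{Extending the cubic of a subnet}\label{sec:extend}

In this section $G$ is arbitrary, and $H$ is a subgroup isomorphic to one of
\begin{equation}\label{eq:list}
\C_m\ (m\geq5),\qquad \C_2\times\C_4,\qquad \C_2\times\C_6,\qquad \C_3\times\C_3.
\end{equation}
We write $H$ additively. Let an $H$-subnet lie on a cubic $F$. We call one of its cosets \emph{exceptional} if $H$ is $\C_5$, $\C_6$ or $\C_3\times\C_3$, the cubic $F$ is irreducible, and the coset contains a flex. By Lemma \ref{cubic}, the flexes in a coset, if any, form a coset of $\{i\in H\mid 3i=0\}$.

\begin{lemma}\label{rigid}
Let an $H$-subnet lie on a cubic $F$. If one of its cosets is neither collinear nor exceptional, then $\Lambda$ lies on $F$.
\end{lemma}
\begin{proof}
Let $(S,T,U)$ be the subnet and $S=(A_i)_{i\in H}$ the coset. It lies on an irreducible component of $F$ of degree at least $2$. If $H\cong\C_3\times\C_3$, this component is a conic or $S$ has no flex, so the cosets of order $3$ in $S$ are not collinear. Thus, by Sections \ref{sec:cyclic} and \ref{sec:c3c3}, any $H$-subnet through $S$ lies on a cubic $F'$. We show that $F'=F$.

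The third intersection of a chord $A_iA_j$ with $F$ is a smooth point of class $L-[A_i]-[A_j]$. It depends only on $s=i+j$, and we call it $D_s$. The points $D_s$ are distinct. For the groups \eqref{eq:list}, every $s$ arises from two disjoint pairs $\{i,j\}$ with $i\neq j$. As no four points of $S$ are collinear, $D_s$ is the intersection of two distinct chords. Hence it is determined by $S$, and plays the same role on $F'$.

If $F$ is a conic and a line, then $F'$ contains at least five points $D_s$ of the line and five points $A_i$ of the conic. So $F'=F$. Let $F$ be irreducible. If no $D_s$ is in $S$, the two cubics have $2|H|\geq10$ common points. Otherwise, the set of the $D_s$ is $S$. If $A_i$ is not a flex, then $D_{2i}\neq A_i$, and $A_iD_{2i}$ is the tangent at $A_i$ to both cubics. So the intersection number is at least $2|H|$ minus the number of flexes in $S$. This is at least $10$ because $S$ is not exceptional. By B\'ezout's theorem, $F'=F$.

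It follows that $F$ contains $\Lambda_2\cup\Lambda_3$. Moreover, one of $T,U$ is neither collinear nor exceptional. Indeed, if $F$ is reducible, one of them lies on the conic. If $F$ is irreducible and both contained a flex, then the line joining these flexes would meet $S$ in a flex. Applying the above to this second coset, we get $\Lambda_1\subset F$.
\end{proof}

To handle the exceptional cosets, we call $A_a$ a \emph{center} if there is a collineation $\iota_a$ which interchanges $B_b$ and $C_c$ whenever $abc=1$. Centers in the other components are defined in the same way.

\begin{lemma}\label{centers}
If $|G|\geq3$ and $A_a$, $A_{ag}$ are centers, then the points $A_{ag^i}$, $i\in\Z$, are collinear.
\end{lemma}
\begin{proof}
The map $\iota_a$ fixes at least three lines through $A_a$, hence all of them. If $a'bc=1$, it takes the line $B_bC_c$ to the line joining $B_{a^{-1}c^{-1}}$ and $C_{b^{-1}a^{-1}}$. Therefore it takes $A_{a'}$ to $A_{aa'^{-1}a}$. So $\iota_{ag}$ takes $A_a$ to $A_{ag^2}$, and $A_a,A_{ag},A_{ag^2}$ are collinear. Conjugating $\iota_a$ by $\iota_{ag}$ shows that $A_{ag^2}$ is a center. The assertion follows by induction.
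\end{proof}

\begin{proposition}\label{extend}
Let $H$ be as in \eqref{eq:list}. Suppose that $\Lambda$ is not algebraic and $G$ has no linear element. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] $H\cong\C_5$, and every $H$-coset is non-collinear and contains a center.
\item[\rm(ii)] $H\cong\C_6$, and every coset of its subgroup of order $2$ contains a center.
\end{itemize}
\end{proposition}
\begin{proof}
Take $t\in H$ of order at least $3$. Some $H$-coset $S$ contains a non-collinear $\langle t\rangle$-coset. The $H$-subnets through $S$ are algebraic by Sections \ref{sec:cyclic} and \ref{sec:c3c3}, and $S$ is exceptional in each of them by Lemma \ref{rigid}. If $H\cong\C_3\times\C_3$, all points of $S$ are flexes, so its $\langle t\rangle$-cosets are collinear, a contradiction. Hence $H$ is $\C_5$ or $\C_6$, and all $H$-subnets are algebraic. A subnet with an exceptional coset lies on an irreducible cubic. So its other cosets are non-collinear, and by Lemma \ref{rigid} they are exceptional in every subnet through them. Passing to adjacent subnets, we see that all $H$-cosets are exceptional.

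Now let $(A_i)$ be any $H$-coset, labeled so that $A_0$ is a flex. This means that $A_{-1},A_0,A_1$ are collinear, so $A_0$ is a flex on the cubic $F$ of every subnet through the coset. In Weierstrass form with $A_0$ at infinity, the map $y\mapsto-y-a_1x-a_3$ is a collineation which interchanges the two further points of $F$ on each line through $A_0$. It takes $A_i$ to $A_{-i}$. No three of the points $A_{\pm1},A_{\pm2}$ are collinear, as no three of their labels have sum zero. So this collineation is the same for all the subnets, and $A_0$ is a center. For $H\cong\C_6$, the flexes $A_0,A_2,A_4$ are all centers, and (ii) follows.
\end{proof}

\section{$G\cong\Q_8$}\label{sec:q8}

We realize $\Q_8$ in every characteristic by factoring twelve conics of the dual plane. Let $V=\F_2^2$.

\begin{lemma}\label{lift}
For $i=1,2,3$ and $u\in V$, let $q^i_u$ be a quadratic form on the dual plane whose conic is singular at the point $n^i_u$. Assume the following.
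\begin{itemize}
\item[\rm(a)] The twelve points $n^i_u$ are distinct, and no $q^1_u$ is a square.
\item[\rm(b)] If $u+v+w=0$, then $q^3_w$ is a combination of $q^1_u$ and $q^2_v$ with nonzero coefficients, and $q^2_v(n^1_u)\neq0$.
\item[\rm(c)] If $u+v+w\neq0$, then $n^1_u,n^2_v,n^3_w$ are linearly independent.
\end{itemize}
Then the $24$ linear factors of these forms are a dual $3$-net realizing $\Q_8$.
\end{lemma}
\begin{proof}
Let $u+v+w=0$. After scaling, we may write $q^1_u=XY$, $q^2_v=Z(\alpha X+\beta Y+Z)$ and
\[q^3_w=q^1_u+q^2_v=(X+\beta Z)(Y+\alpha Z)+(1-\alpha\beta)Z^2,\]
where $X,Y,Z$ are independent. As $q^3_w$ is reducible, $\alpha\beta=1$. So the three pairs of factors are the pairs of opposite vertices of a complete quadrilateral, whose diagonals are $n^1_u,n^2_v,n^3_w$. Label the two factors of each form by $\F_2$. Then there is a function $f:V\times V\to\F_2$ such that $A_{u,i}$, $B_{v,j}$, $C_{u+v,i+j+f(u,v)}$ are always collinear. We claim that
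\begin{equation}\label{eq:cocycle}
f(u,v)+f(u+t,v)+f(u,v+t)+f(u+t,v+t)=1\qquad(t\neq0).
\end{equation}

Suppose that the sum is $0$. Then the six pairs involved can be labeled by a Klein group $\{0,z,s,s+z\}$, the pairs being the cosets of $\{0,z\}$, so that $A_x,B_y,C_{x+y}$ are collinear. The quadrilateral containing $A_0,B_s,C_s$ has a side which avoids $B_0$ and $B_z$. Otherwise $B_0B_z$ would be one of its diagonals, contrary to (a). Relabeling, let this side be $A_0B_sC_s$. We now use Desargues' theorem, as in \cite[Lemma 4.1]{ys}. Scale the vectors so that
\[B_0-C_0=B_z-C_z=C_s-B_s=A_0.\]
The lines $B_0C_s$ and $C_0B_s$ are distinct, so $B_0-C_s=C_0-B_s$ represents their common point $A_s$. Likewise, $B_z-C_s$ represents $A_{s+z}$. Hence $B_0-B_z=C_0-C_z$ lies on the three diagonals $B_0B_z$, $C_0C_z$ and $A_sA_{s+z}$. This contradicts (c) and proves the claim.

The cocycle $f_0=u_1v_1+u_2v_2+u_1v_2$ defines $\Q_8$ and also satisfies \eqref{eq:cocycle}. Write $f-f_0$ as a square-free polynomial. Taking $t=(1,0)$ and $t=(0,1)$ shows that it has no monomial divisible by $u_1v_1$ or $u_2v_2$. Taking $t=(1,1)$ shows that $u_1v_2$ and $u_2v_1$ have equal coefficients. Now
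\[u_1v_2+u_2v_1=(u_1+v_1)(u_2+v_2)+u_1u_2+v_1v_2.\]
So $f-f_0$ is a sum of functions of $u$, of $v$ and of $u+v$, and we may relabel to get $f=f_0$. Thus the points are labeled by $\Q_8$, with $A_a,B_b,C_{ab}$ collinear.

Any two points with different letters are distinct, as they are vertices of one quadrilateral. So the labels of the points on a line $A_aB_b$ form a subsquare $(aH,Hb,aHb)$, for a subgroup $H$. If $H\neq1$, then $H$ contains the center of $\Q_8$, and the line contains a whole quadrilateral. Hence $H=1$. This shows that the points are distinct and form a dual $3$-net.
\end{proof}

\begin{proposition}\label{q8}
$\Q_8$ can be realized in every characteristic.
\end{proposition}
\begin{proof}
Let $p=2$, and take $\mu\in\K\setminus\F_4$. For $(x,y)\in\F_2^2\setminus\{0\}$ and $z\in\F_4$, put
\[q_{x,y,z}=xYZ+yZX+zXY+(z+\mu y)X^2+(z+\mu x)Y^2+z^2Z^2.\]
We take $(x,y)$ as the index $i$, and $z$ as the index in $V$. The form is additive in $(x,y,z)$ and is not a square. Its partial derivatives vanish at $(x,y,z)$, and its value there is $z(x+1)(y+1)=0$. Moreover, $q_{0,1,v}(1,0,u)\in\mu+\F_4$ is nonzero. Finally, the determinant of $(1,0,u)$, $(0,1,v)$, $(1,1,w)$ is $u+v+w$. So Lemma \ref{lift} applies.

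Let $p\neq2$. Take $s_0,\ldots,s_3\in\K$ outside the zero sets of the finitely many nonzero polynomials that appear below. Put $t_g=s_g^2$ and $\pi(t)=\prod_g(t-t_g)$. Identify the vectors of the dual plane with the polynomials $n(t)=n_0+n_1t+n_2t^2$, and define
\[q_g(n)=\frac{n(t_g)^2}{s_g\,\pi'(t_g)}-s_gn_2^2,\qquad q_\epsilon=\sum_g\epsilon_gq_g\quad(\epsilon\in\{\pm1\}^4).\]
The three classes consist of the four $q_g$, the $q_\epsilon$ with $\prod\epsilon_g=1$, and the $q_\epsilon$ with $\prod\epsilon_g=-1$, where $\epsilon$ is taken up to sign. Changing the sign of $\epsilon_g$ changes $q_\epsilon$ by $\pm2q_g$. These sixteen relations have the pattern of the group $V$ required in (b). Replacing $s_g$ by $-s_g$ negates $q_g$, so among the $q_\epsilon$ it suffices to study $q_+=\sum q_g$.

The form $q_g$ has rank $2$ and is singular at $t-t_g$. Let $e_1,\ldots,e_4$ be the elementary symmetric functions of the $s_g$, and $n_+=t^2+e_2t+e_4$. Then $n_+(t_g)=s_g(e_1t_g+e_3)$. For a polynomial $m$ of degree at most $2$, the polar form of $q_+$ at $(n_+,m)$ is therefore proportional to
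\[\sum_g\frac{(e_1t_g+e_3)\,m(t_g)}{\pi'(t_g)}-e_1m_2,\]
which is zero by Lagrange interpolation. So $q_+$ is singular at $n_+$. The twelve singular points are distinct for general $s_g$. Next,
\[q_+(t-t_g)=\sum_{h\neq g}\frac{(t_h-t_g)^2}{s_h\,\pi'(t_h)}\]
is a nonzero rational function of $s_0,\ldots,s_3$, since it has a pole along $s_h=0$. Finally, each form of the third class arises, up to sign, from $q_+$ by negating one $s_k$. Its singular point $n'$ satisfies $n_+-n'=2s_k(e_1-s_k)t+2e_4$. So $t-t_g$, $n_+$ and $n'$ are independent unless $s_k(e_1-s_k)s_g^2+e_4=0$, and this polynomial is nonzero. Again Lemma \ref{lift} applies.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Lambda$ is algebraic, then $G$ is abelian by Lemma \ref{cubic}. Assume that none of (I), (II), (III) holds. Then $G$ is not cyclic, and by Proposition \ref{linear} it has no linear element. By Section \ref{sec:alt4}, it contains neither $\Alt_4$ nor a dihedral group of order at least $6$. By Proposition \ref{extend}, it has no element of order at least $7$, and no subgroup $\C_2\times\C_4$, $\C_2\times\C_6$ or $\C_3\times\C_3$.

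Nor is there a subgroup $E\cong\C_5\times\C_5$. Otherwise, by Proposition \ref{extend}(i), there would be two centers $A_a,A_{ag}$ with labels in $E$. By Lemma \ref{centers}, a $\langle g\rangle$-coset would be collinear, contrary to the same proposition. It follows that the odd part of $|G|$ divides $15$. Groups of order dividing $15$ are cyclic, so $|G|$ is even. Any two involutions commute, as they generate a dihedral group. Hence the involutions generate an elementary abelian normal subgroup $N$.

Suppose that $|N|\geq4$. An element of order $3$ either centralizes $N$ or generates $\Alt_4$ together with a suitable involution, and both are impossible. An element of order $5$ centralizes no involution, so its existence gives $|N|\geq16$, and $p=2$ by Proposition \ref{exp2}. Its cosets are not collinear, and Lemma \ref{klein} makes $\Lambda$ of affine type, a contradiction. So $G$ is a $2$-group. If $g\in G$ has order $4$, it fixes a nontrivial element of $N/\langle g^2\rangle$. Then $G$ contains $\C_2\times\C_4$ or a dihedral group of order $8$, which is impossible. Hence $G=N$. But then $\Lambda$ is algebraic by Proposition \ref{c2c4}, or of affine type by Proposition \ref{exp2}.

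Therefore $|N|=2$. So $N$ is central, $G$ has no element of order $5$, and a Sylow $2$-subgroup is $\C_2$, $\C_4$ or $\Q_8$. Suppose that $3$ divides $|G|$. Then $N$ lies in a subgroup $\C_6$, and every $N$-coset contains a center by Proposition \ref{extend}(ii). As $G$ is not cyclic, it has an element $g$ of order $4$. Each $\langle g\rangle$-coset consists of two $N$-cosets. So it contains two centers whose labels differ by a generator, and it is collinear by Lemma \ref{centers}. Thus $g$ is linear, a contradiction. Hence $G$ is a non-cyclic $2$-group, and $G\cong\Q_8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
By Lemma \ref{cubic}, the group of an algebraic net is in class (I) or (II). A finite group of dilatations of $\K^3$ acts faithfully on the quotient of $\K^3$ by a general plane, so it is in class (II). Necessity now follows from Theorem \ref{main}.

Conversely, a group $G$ in class (I) embeds in an elliptic curve, chosen ordinary if $p>0$. Three distinct cosets of sum zero on a plane model realize $G$, as in \cite[Theorem 4.4]{ys}. For classes (II) and (III), it suffices to construct the net in $PG(3,\K)$. Indeed, a general projection to a plane keeps distinct points distinct and non-collinear triples non-collinear.

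Let $G$ consist of maps $x\mapsto\chi x+f$ of $\K$. Take a basis $X,Y,Z,W$ of $\K^4$, and let $G$ act by $\vv\mapsto\chi\vv+fW$. The points \eqref{eq:affine} are distinct. If $abc=1$, the vectors $X-\rho(a)Y$, $\rho(a)Y-\rho(ab)Z$ and $\rho(ab)Z-X$ represent $A_a,B_b,C_c$ and have sum zero. The components lie in the planes $\langle X,Y,W\rangle$, $\langle Y,Z,W\rangle$, $\langle Z,X,W\rangle$, and each of these planes misses the other two components. So we have a net realizing $G$.

For a dihedral group, use \eqref{eq:tetra} with a basis $E_1,\ldots,E_4$ of $\K^4$, as in \cite{py,knp}. A line joining points of two components lies in a face of the tetrahedron, and contains exactly one point of each component. Finally, $\Q_8$ is realized in Proposition \ref{q8}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A finite subgroup of $AGL(1,\K)$ is an extension of an elementary abelian $p$-group, trivial if $p=0$, by a cyclic group. This excludes $\Sym_4$ and $\Alt_5$, and allows $\Alt_4\cong AGL(1,4)$ exactly for $p=2$. So (I) follows from Theorem \ref{groups}. If $p\nmid|G|$, a net of affine type realizes a cyclic group, and is algebraic by Proposition \ref{cyclic}. So (II) follows from Theorem \ref{main}.
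\end{proof}

\end{document}
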